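# Asymptotically Optimal Sturm Bounds for Siegel Modular Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Siegel modular form of degree $g$ and weight $k$ is determined modulo a prime $p$ by the Fourier series coefficients whose indices have diagonal entries at most $(1+o(1))\,e^{-7/4}(2\pi)^{-5/2}g^{3/2}k$ as $g\to\infty$. The estimate is uniform in $k$ and $p$, and the constant is optimal. It replaces the exponential bound of Richter and Westerholt-Raum. The proof combines intersection theory in characteristic $p$, products of Hecke translates, and the geometry of random lattices.

**MSC 2020:** Primary 11F46; Secondary 11F33, 11H06

Fix a prime $p$. Sturm [St] showed that an elliptic modular form of level one and weight $k$ vanishes modulo $p$ once its coefficients of index at most $k/12$ do. Analogs in degree $2$ are due to Poor and Yuen [PY2], Choi, Choie, and Kikuta [CCK], and Kikuta and Takemori [KT]. In arbitrary degree $g$, Richter and Westerholt-Raum [RW] proved that it suffices to test the indices with diagonal entries at most $(\frac43)^g\frac{k}{16}$. To our knowledge, the literature contains no bound modulo $p$ of slower growth. Over $\mathbb C$, bounds of polynomial growth go back to Eichler and were refined by Poor and Yuen [PY1]. Recently, Bakker and Grushevsky [BG] showed that the minimal slope of a complex Siegel modular form has order $1/g$. These arguments are analytic and do not apply to congruences.

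In this paper, we determine the optimal diagonal Sturm bound asymptotically, for all primes at once. The induction in [RW] loses a factor $\frac43$ in each degree, and we do not use it. Instead, we bound the volume that lies below the small facets of the Newton polyhedron of a modular form. We then multiply Hecke translates of a given form to obtain a form most of whose facets are small. This controls the mean vanishing order at the cusp, and a theorem on short bases of random lattices converts the mean into a diagonal bound. Set
$$c_0:=e^{-7/4}(2\pi)^{-5/2}.$$

**Theorem I.** *For every $0<\varepsilon<1$ there is a $g_0(\varepsilon)$ such that the following holds for all $g\ge g_0(\varepsilon)$ and all primes $p$.*

*(a) Let $F$ be a Siegel modular form of degree $g$ and any weight $k$, with $p$-integral rational Fourier series coefficients $c(T)$. If*
$$c(T)\equiv0\pmod p\quad\text{for all }T=(t_{ij})\text{ with }\max_i t_{ii}\le(1+\varepsilon)\,c_0\,g^{3/2}k,$$
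*then $F\equiv0\pmod p$.*

*(b) For every even $k$ that is large in terms of $g$ and $\varepsilon$, there is a Siegel modular form $F\not\equiv0\pmod p$ of degree $g$ and weight $k$, with integral coefficients, such that $c(T)=0$ whenever $\max_i t_{ii}\le(1-\varepsilon)\,c_0\,g^{3/2}k$.*

As in [RW], a bound that does not depend on $p$ yields a test for integrality.

**Corollary II.** *Let $g\ge g_0(\varepsilon)$, and let $F$ be a Siegel modular form of degree $g$ and weight $k$ with rational coefficients. If $c(T)\in\mathbb Z$ whenever $\max_i t_{ii}\le(1+\varepsilon)c_0g^{3/2}k$, then all coefficients of $F$ are integers.*

*Remarks.*

1. The diagonal slope bound of [RW] satisfies $\varrho^{(g)}_{\mathrm{diag},p}\sim c_0^{-1}g^{-3/2}$, uniformly in $p$. The estimate given there is $\varrho^{(g)}_{\mathrm{diag},p}\ge16(\frac34)^g$.
2. Applying [RW] in the finitely many remaining degrees, one obtains the Sturm bound $Cg^{3/2}k$ for all $g$, $k$, and $p$, with an absolute constant $C$.
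3. The result is asymptotic. We have not computed $g_0(\varepsilon)$ or $C$, and we claim no improvement in any particular small degree.

Section 1 fixes notation and collects known results. Section 2 contains the volume bound for small facets. Section 3 concerns random lattices and does not involve modular forms. In Section 4, we estimate mean vanishing orders, and in Section 5 we deduce Theorem I and Corollary II.

## 1 | Preliminaries

Throughout, $g\ge3$, $N:=g(g+1)/2$, and $\Gamma:=\mathrm{GL}_g(\mathbb Z)$. We write $\langle T,Y\rangle:=\operatorname{tr}(TY)$ and $T[U]:={}^tUTU$. Let $\Lambda$ be the lattice of half-integral symmetric $g\times g$ matrices, and let $\mathcal P$ be the cone of positive definite real ones. The space $\mathcal X:=\{Y\in\mathcal P:\det Y=1\}/\Gamma$ carries its invariant probability measure $\mu$. The unit ball in $\mathbb R^j$ has volume $\kappa_j$. Unless stated otherwise, asymptotic notation refers to $g\to\infty$ and is uniform in the prime, the weight, and the modular form.

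**§1.1 Siegel modular forms.** We consider scalar-valued forms $F=\sum_T c(T)q^T$ for $\mathrm{Sp}_g(\mathbb Z)$, where $q^T=e^{2\pi i\langle T,Z\rangle}$ and $0\le T\in\Lambda$. The space $M_k$ of such forms of weight $k$ has a basis with integral coefficients [FC, Ch. V].

Suppose that the $c(T)$ lie in a number field and are integral at a prime $\mathfrak p$ above $p$, and that $F\not\equiv0\pmod{\mathfrak p}$. The set $\operatorname{supp}F:=\{T:c(T)\not\equiv0 \pmod{\mathfrak p}\}$ is stable under $\Gamma$. We define the *vanishing order* of $F$ in the direction $Y\in\mathcal P$, and its mean, by
$$\psi_F(Y):=\min_{T\in\operatorname{supp}F}\langle T,Y\rangle,\qquad a(F):=\int_{\mathcal X}\psi_F\,d\mu .$$
This is the mod $\mathfrak p$ version of the convex hulls used in [PY1]. The function $\psi_F$ is concave, homogeneous of degree one, and $\Gamma$-invariant. Locally it is a minimum of finitely many linear forms, and it is positive unless $0\in\operatorname{supp}F$. The definition extends to series with exponents in $\frac1n\Lambda$. Since initial terms multiply, $\psi_{FG}=\psi_F+\psi_G$.

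The *face* $\sigma_F(Y)$ is the convex hull of those $T$ at which the minimum is attained. It equals the set of supergradients of $\psi_F$ at $Y$. A *facet* is a face $\sigma$ of dimension $N-1$, and its *pyramid* is the convex hull of $\sigma\cup\{0\}$.

**§1.2 Volumes.** By Hirzebruch–Mumford proportionality (see [Ta]), $\dim M_k\sim v_gk^N$ for fixed $g$ and even $k\to\infty$, where
$$v_g=2^{(g-1)(g-2)/2}\prod_{j=1}^g\frac{2\,(j-1)!\,\zeta(2j)}{(2\pi)^{2j}} .$$
For the principal congruence subgroup of level $n\ge3$, the constant is $\frac12|\mathrm{Sp}_g(\mathbb Z/n)|\,v_g$.

Normalize Lebesgue measure so that $\Lambda$ has covolume one. Put $\Pi_g:=2^{g(g-1)/2}\prod_{j=2}^g\frac{2}{j\kappa_j}$. Minkowski's volume formula gives
$$w_g:=\operatorname{vol}\big(\{T\in\mathcal P:\det T\le1\}/\Gamma\big)=\frac{2}{g+1}\,\zeta(2)\cdots\zeta(g)\,\Pi_g .$$
Wishart's formula for the Gram matrix of $g$ vectors in $\mathbb R^{g+1}$ gives
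$$w'_g:=\operatorname{vol}\{T\in\mathcal P:\max_i t_{ii}\le1\}=\frac{2}{g+1}\,\kappa_{g+1}^{\,g-1}\,\Pi_g .$$
By Stirling's formula, $v_g^{1/N}\sim2e^{-3/2}g/(2\pi)^2$, $w_g^{1/N}\sim2e^{-3/4}(g/2\pi)^{1/2}$, and $(w_g'/w_g)^{1/N}\sim2\pi e/g$. With $\delta_g:=(v_g/w_g)^{1/N}$, it follows that
$$\frac{g\,\delta_g}{2\pi e}\sim\Big(\frac{v_g}{w_g'}\Big)^{1/N}\sim c_0\,g^{3/2}.\tag{1.1}$$

**§1.3 Lattices.** We write $L^*$ for the dual of a lattice $L$, and $\lambda(L)$ for the length of its shortest nonzero vector. A tuple of lattice vectors is *primitive* if it extends to a basis. *Random lattices* are Haar distributed, and they have covolume one unless stated otherwise. We use three classical facts.

**(L1)** (Siegel [Si], Rogers [Ro].) For a random lattice $L\subset\mathbb R^g$, for $1\le n<g$, and for measurable $f\ge0$,
$$\mathbb E\sum_{B\in L^n\text{ primitive}}f(L,B)=\frac1{\zeta(g)\cdots\zeta(g-n+1)}\int_{(\mathbb R^g)^n}\mathbb E_B\,f(L,B)\,dB .$$
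The mean $\mathbb E_B$, which arises from unfolding, is as follows. Let $L_0$ be the lattice generated by $B$, let $W$ be its span, and let $D$ be its covolume. Choose a random lattice $L_1\subset W^\perp$ of covolume $1/D$ and a uniformly distributed $\alpha\in\operatorname{Hom}(L_1,W/L_0)$. Then $L=\{x+u:u\in L_1,\ x\in\alpha(u)\}$.

**(L2)** (Rogers [Ro].) For bounded $f$ of compact support, $\sum_{0\ne b\in L}f(b)$ has mean $\int f$ and variance $O(\int f^2)$, with an absolute implied constant.

**(L3)** (See [LLS].) A Korkin–Zolotarev basis $e_1,\dots,e_n$ of a lattice $L$ of rank $n$ satisfies
$$|e_1|=\lambda(L),\qquad|e_j|\le n^2/\lambda(L^*),\qquad\prod_j|e_j|\le n^n\operatorname{covol}L .$$
Its $j$-th Gram–Schmidt vector has squared length at least $(\frac34)^{j-1}\lambda(L)^2$.

We also use a consequence of Poisson summation: the sum of a centered Gaussian over a translate of a lattice is at most its sum over the lattice.

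## 2 | Small facets of Newton polyhedra

In this section, we prove a bound of Bézout type for a single modular form. Its derivatives take the place of further equations, an idea familiar from work on Seshadri constants [EKL]. The local contributions are volumes, as in Kouchnirenko's theorem [Ko].

The Hodge bundle need not be nef in characteristic $p$. The following substitute rests on an isogeny argument that we take from Rössler [Rö] and Yuan [Yu].

**Lemma 2.1.** *Let $\mathcal E$ be the Hodge bundle of a semi-abelian scheme $\mathcal G$ over a smooth projective curve over $\overline{\mathbb F}_p$. Every invertible subsheaf of $\operatorname{Sym}^j\operatorname{Sym}^2\mathcal E$ has degree at most $4j\deg\mathcal E$.*

*Proof.* Hodge bundles of semi-abelian schemes have nonnegative degree [FC, V.2]. After a pullback by a power of the Frobenius map $\mathrm{Fr}$, we may assume that the Harder–Narasimhan quotients of $\mathcal E$ are strongly semistable [La, Thm. 2.7]. Let $\mathfrak h$ be the part of $\mathfrak g:=\operatorname{Lie}\mathcal G=\mathcal E^\vee$ with positive slopes.

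The map $\mathrm{Fr}^*\mathfrak h\to\mathfrak g/\mathfrak h$ induced by the $p$-th power operation vanishes, by comparison of slopes. Hence $\mathfrak h$ is the Lie algebra of a finite flat subgroup $H\subset\mathcal G$ of height one. The quotient $\mathcal G/H$ is semi-abelian, and there is an exact sequence [Yu, §2]
$$0\to\mathfrak g/\mathfrak h\to\operatorname{Lie}(\mathcal G/H)\to\mathrm{Fr}^*\mathfrak h\to0 .$$
The middle term has degree at most $0$, so $(p-1)\deg\mathfrak h\le\deg\mathcal E$. Every subbundle $\mathcal V\subset\mathcal E$, with annihilator $\mathcal V^\perp\subset\mathfrak g$, therefore satisfies
$$\deg\mathcal V=\deg\mathcal E+\deg\mathcal V^\perp\le\deg\mathcal E+\deg\mathfrak h\le2\deg\mathcal E .$$
In particular, all slopes of $\mathcal E$ are at most $2\deg\mathcal E$. Tensor products and symmetric powers of strongly semistable bundles are strongly semistable [RR, Thm. 3.23]. Thus $\operatorname{Sym}^j\operatorname{Sym}^2\mathcal E$ has a filtration with semistable quotients of slope at most $4j\deg\mathcal E$. ∎

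For real $r\ge0$, call a facet $\sigma$ *$r$-small* if, for some $U\in\Gamma$, each entry of $T[U]$ varies by at most $r/(2N)$ as $T$ runs through $\sigma$.

**Proposition 2.2.** *Let $G\not\equiv0\pmod{\mathfrak p}$ have weight $k$, and let $\mathcal C$ be the union of the pyramids of its $r$-small facets. Then*
$$\operatorname{vol}(\mathcal C/\Gamma)\le v_g\,(k+4r)^N .$$

*Proof.* We may restrict $\mathcal C$ to finitely many $\Gamma$-orbits of facets. Choose $n\in\{3,4\}$ prime to $p$, put $d:=|\mathrm{Sp}_g(\mathbb Z/n)|$, and let $\Gamma(n)\subset\Gamma$ be the principal congruence subgroup. Choose a smooth projective admissible cone decomposition that contains the normal rays of our facets. Let $X$ be the associated toroidal compactification over $\overline{\mathbb F}_p$ of the moduli space of principally polarized abelian varieties with symplectic level $n$ structure. We need the following facts from [FC, IV.5–6, V.1–2, V.5].

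- The variety $X$ is smooth and projective of dimension $N$, and its boundary $\partial X$ has normal crossings. It carries a semi-abelian scheme whose Hodge bundle satisfies $\operatorname{Sym}^2\mathcal E\cong\Omega^1_X(\log\partial X)$.
- The bundle $\omega=\det\mathcal E$ is semiample, and $(X,\omega)$ lifts to characteristic zero. By §1.2, its self-intersection number is $(\omega^N)=N!\,d\,v_g/2$.
- There are $d/(n^N[\Gamma:\Gamma(n)])$ zero-dimensional cusps. The completion of $X$ above each of them is the quotient of a completed torus embedding, with character lattice $\frac1n\Lambda$, by a free action of $\Gamma(n)$.
- The form $G$ reduces to a section of $\omega^{\otimes k}$. On each completed torus embedding, $\omega$ is trivial and this section is given by the Fourier series of $G$ modulo $\mathfrak p$.

*A nef class.* Let $\mathcal J$ be the bundle of logarithmic jets of order $\lfloor r\rfloor$ of sections of $\omega^{\otimes k}$. It has a filtration with quotients $\omega^{\otimes k}\otimes\operatorname{Sym}^j\Omega^1_X(\log\partial X)$ for $0\le j\le r$. The jet of $G$ is a nonzero section of $\mathcal J$. Let $X'\to X$ be the normalized blow-up of its zero scheme, and let $E$ be the resulting effective Cartier divisor. Then $\mathcal O(E)$ is a line subbundle of the pullback of $\mathcal J$.

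On the normalization of any curve $C\subset X'$, this line bundle maps nontrivially to one of the quotients of the filtration. Lemma 2.1 gives $E\cdot C\le(k+4r)\,\omega\cdot C$. Hence both $H:=(k+4r)\omega$ and $H-E$ are nef. Since $E$ is effective,
$$(H^N)\ge H\cdot(H-E)^{N-1}\ge E\cdot(H-E)^{N-1}.\tag{2.1}$$

*The contribution of a facet.* On a torus embedding, the logarithmic jet of $f(q)$ is the Taylor expansion of $f(tq)$ at the identity $t=1$ of the torus. So $\mathcal J$ is trivial there, with fiber $\overline{\mathbb F}_p[\frac1n\Lambda]/\mathfrak m^{\lfloor r\rfloor+1}$, where $\mathfrak m$ is the augmentation ideal. As $p\nmid n$, we may replace $\frac1n\Lambda$ by $\Lambda$ in this fiber. The jet of $G$ is $\sum_Tc(T)q^T\otimes t^T$.

Let $\sigma$ be one of our facets. The elements $t^T$ with $T\in\sigma\cap\Lambda$ are linearly independent in the fiber. Indeed, up to a common unit they are distinct monomials of total degree at most $r$ in $N$ coordinates of the torus.

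Let $Y$ be the primitive cocharacter on the normal ray of $\sigma$. At each cusp it defines a boundary divisor, which is the birational image of a complete toric variety. Let $E_\sigma\subset X'$ be its strict transform. The multiplicity of $E_\sigma$ in $E$ is $\psi_G(Y)$. The bundles $\omega$ and $\mathcal J$ are trivial on the toric variety. On a common birational model, the restriction of $H-E$ to $E_\sigma$ is therefore the pullback of the hyperplane class under
$$q\longmapsto\Big[\sum_{T\in\sigma}c(T)\,q^T\otimes t^T\Big].$$
By linear independence, this is the monomial map with exponents $\sigma\cap\operatorname{supp}G$. Thus $E_\sigma\cdot(H-E)^{N-1}$ is $(N-1)!$ times the volume of $\sigma$ relative to the lattice $\frac1n\Lambda\cap Y^\perp$. Including the multiplicity, $E_\sigma$ contributes $N!\,n^N$ times the volume of the pyramid of $\sigma$ to the right side of (2.1).

There is one such divisor for each cusp and each $\Gamma(n)$-orbit of facets, and $\Gamma(n)$ acts freely on facets. The other components of $E$ contribute nonnegatively. Since $\operatorname{vol}(\mathcal C/\Gamma(n))=\frac12[\Gamma:\Gamma(n)]\operatorname{vol}(\mathcal C/\Gamma)$, inequality (2.1) yields
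$$N!\,\frac d2\,v_g(k+4r)^N\ge N!\,\frac d2\operatorname{vol}(\mathcal C/\Gamma).\qquad∎$$

## 3 | Short bases of random lattices

The next result will turn a bound for $a(F)$ into a diagonal bound. For that purpose, the form $Q$ must be allowed to depend on the lattice.

**Proposition 3.1.** *Let $\varepsilon>0$. With probability $1-o(1)$, a random lattice $L\subset\mathbb R^g$ has the following property. For every positive semi-definite $Q$, there is a basis $b_1,\dots,b_g$ of $L$ with*
$$\max_iQ[b_i]\le(1+\varepsilon)\frac{\operatorname{tr}Q}{2\pi e}.$$

We may assume that $\varepsilon<\frac1{100}$ and $\operatorname{tr}Q=2\pi e$, and it suffices to achieve $Q[b_i]\le1+10\varepsilon$. In this section, $g$ is large and implied constants may depend on $\varepsilon$. Set
$$h:=2\lceil g^{2/3}\rceil,\quad n:=g-h,\quad R^2:=\frac{e^{2\varepsilon}g}{2\pi e},\quad V:=\kappa_gR^g=e^{\varepsilon g+o(g)},\quad K:=\log\frac{32}\varepsilon .$$
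Let $S$ be the set of nonzero vectors of $L$ of length at most $R$. We first find many candidates for $b_1,\dots,b_n$. We then show that too few tuples in $S^n$ lack a suitable completion to exhaust them.

**Lemma 3.2.** *With probability $1-o(1)$, for every $Q$ there are at least $(\varepsilon/16)^gV^n$ primitive tuples in $S^n$ whose members satisfy $Q[b]\le e^{3\varepsilon}$.*

*Proof.* By (L2) and Chebyshev's inequality, we may assume that $|S|\sim V$ and that the means of each monomial of degree at most $4$ over $S$ and over the ball of radius $R$ differ by at most $V^{-1/5}$. The mean of $Q$ over the ball is at most $e^{2\varepsilon}$. Hence at least $\varepsilon|S|/2$ vectors of $S$ satisfy $Q[b]\le e^{3\varepsilon}$.

If $P$ is an orthogonal projection of rank $j$, then $\mathbb E|Px|^4\le(1+\frac2j)(\mathbb E|Px|^2)^2$ on the ball. By Cauchy–Schwarz, a subspace of codimension at least $h/2$ thus contains only $o(|S|)$ vectors of $S$. With $n':=g-h/2$, we obtain at least $(\varepsilon V/3)^{n'}$ linearly independent tuples in $S^{n'}$ whose members satisfy $Q[b]\le e^{3\varepsilon}$.

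For an independent tuple $B\in S^{n'}$, let $\iota(B)$ be the order of the group $\{x\in(\mathbb Q/\mathbb Z)^{n'}:Bx\in L\}$. The tuple is primitive exactly when $\iota(B)=1$. The sublattices of $\mathbb Z^{n'}$ are counted by the Dirichlet series $\zeta(s)\cdots\zeta(s-n'+1)$, so (L1) gives
$$\mathbb E\sum_B\iota(B)^{h/2-1}=V^{n'}\prod_{j=0}^{n'-1}\frac{\zeta(n'+1-j)}{\zeta(g-j)}\le3V^{n'} .$$
We may therefore assume that at most $g\,2^{-(h/2)(h/2-1)}V^{n'}$ tuples have $\iota(B)\ge2^{h/2}$. As $h^2/g\to\infty$, at least $(\varepsilon V/4)^{n'}$ of our tuples have $\iota(B)<2^{h/2}$.

If some element of the above group has $x_i\ne0$, then deleting $b_i$ replaces the group by a proper subgroup. Hence each of these tuples contains a primitive $n$-tuple. A given $n$-tuple arises at most $2^g(2V)^{h/2}$ times, and the claim follows. ∎

Now let $b_1,\dots,b_n$ be independent and uniformly distributed in the ball of radius $R$, and let $L_0,W,D,L_1,\alpha$ be as in (L1).

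**Lemma 3.3.** *Except with probability $O(e^{-Kg})$,*
$$\sum_{l\in L_0}e^{-\pi|l|^2/\log g}\le e^{g^{3/4}},\qquad D\ge(\log g)^{g/3},\qquad\lambda(L_1)\ge e^{-\sqrt g},\qquad\lambda(L_1^*)\ge g^6 .\tag{3.1}$$

*Proof.* The sum is at most $\prod_i(1+\sqrt{\log g}/|\tilde b_i|)$, where the $\tilde b_i$ are the Gram–Schmidt vectors. The projection of $b_i$ to a given subspace of dimension $h$ has density at most $\kappa_{g-h}/(\kappa_gR^h)\le e^{h/2}$. Conditionally on the earlier vectors, $|\tilde b_i|\le t$ thus has probability at most $(Ct/\sqrt h)^h$ with an absolute constant $C$.

Consequently, the $i$-th factor has conditional $L^{h/2}$-norm $1+O(\sqrt{(\log g)/h})$. The product then has $L^{h/2}$-norm at most $\exp(O(g^{2/3}\sqrt{\log g}))$. Markov's inequality gives the first assertion, since $hg^{3/4}/g\to\infty$.

By Poisson summation the sum is at least $(\log g)^{n/2}/D$, which gives the second assertion. By (L1) in rank $h$, the last two fail with probability at most $\kappa_he^{-h\sqrt g}D+\kappa_hg^{6h}/D$. This is $O(e^{-Kg})$, because $(\log g)^{g/3}\le D\le R^n$. ∎

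For the next two lemmas, fix $b_1,\dots,b_n$ and $L_1$ subject to (3.1).

**Lemma 3.4.** *There is a probability distribution on the bases $U=(u_1,\dots,u_h)$ of $L_1$ with $\max_i|u_i|\le1/g$ that has the following property. If $A$ is an integral $\rho\times h$ matrix of rank $\rho\ge1$ with entries of size $g^{O(h)}$, then $AU$ takes any given value in $L_1^\rho$ with probability at most $(g^{O(h)}/D)^\rho$.*

*Proof.* Choose a basis $e_1,\dots,e_h$ of $L_1$ as in (L3), and put $X_j:=g^{-4}/|e_j|$. Then $1\le X_j\le X_1\le e^{\sqrt g}$ and $\prod_jX_j\ge g^{-5h}D$. Hence
$$\tau:=\frac{2^h}{X_2\cdots X_h}\le\frac{g^{O(h)}}D<1 .$$
Write $z=\sum_jz_je_j$ and $z'=(z_2,\dots,z_h)$. For $\theta\in[0,1]^{h-1}$, define a Euclidean norm by
$$\|z\|_\theta^2:=\Big(\frac{z_1-\theta\cdot z'}\tau\Big)^2+\sum_{j\ge2}\Big(\frac{z_j}{X_j}\Big)^2 .$$
The square of the dual norm is $(\tau y_1)^2+\sum_{j\ge2}X_j^2(y_j+y_1\theta_j)^2$. A nonzero $y\in\mathbb Z^h$ of dual norm less than $1$ has $0<|y_1|<1/\tau$. The set of $\theta$ that admit such a $y$ therefore has measure at most $\tau^{-1}\prod_{j\ge2}(2/X_j)=\frac12$.

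Choose $\theta$ uniformly in the complement of this set. By (L3) there is a basis $U$ with $\|u_i\|_\theta\le h^2$, and we take the first one in a fixed enumeration. Then $|u_i|\le3h^3g^{-4}\le1/g$.

Suppose that $AU$ takes a given value with positive probability. This value consists of $\rho$ independent vectors $z$, and it is taken only if all of them satisfy $\|z\|_\theta\le H$, where $H=g^{O(h)}$. If the vectors $z'$ are independent, then the $\rho$ numbers $\theta\cdot z'$ are jointly uniform modulo $1$ as $\theta$ runs through the cube. So the probability is at most $2(2H\tau)^\rho$.

Otherwise the $z'$ have rank $\rho-1$, and the probability is at most $2(2H\tau)^{\rho-1}$. In this case, a nonzero maximal minor of the vectors $z$ involves the first coordinate, and it is unchanged when $z_1$ is replaced by $z_1-\theta\cdot z'$. Hence $1\le\rho!\,H^\rho X_1^{\rho-1}\tau$, which supplies the missing factor $\tau$. ∎

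Let $f$ be the probability density on $W$ obtained by convolving the uniform density on the ball of radius $R$ with the Gaussian $\varepsilon^{-n/2}e^{-\pi|x|^2/\varepsilon}$. For a polynomial $\Phi$ on $W^h$, set
$$I(\Phi):=\int_{W^h}\Phi(x)\prod_if(x_i)\,dx,\qquad Z(\Phi):=D^h\,\mathbb E_U\sum_{x_1\in\alpha(u_1),\dots,x_h\in\alpha(u_h)}\Phi(x)\prod_if(x_i).$$
Fix orthonormal coordinates on $W$, and put $d:=\lceil\log^3g\rceil$.

**Lemma 3.5.** *Except for a set of $\alpha$ of probability $O(e^{-Kg})$, every monomial $\Phi$ of degree at most $4d$ in each $x_i$ satisfies $|Z(\Phi)-I(\Phi)|\le e^{-g^{9/10}}$.*

*Proof.* There are $g^{O(dh)}=e^{o(g)}$ such monomials. By Markov's inequality, it suffices to find an even $m=m(\varepsilon)$ with
$$\mathbb E_\alpha\big(Z(\Phi)-I(\Phi)\big)^m\le e^{-2Kg+o(g)}.\tag{3.2}$$
Write $\Phi=\prod_i\Phi_i(x_i)$. On $\mathbb T:=W/L_0$, define $\phi_i(y):=D\sum_{x\in y}\Phi_i(x)f(x)$. On $\mathbb T^{mh}$, viewed as $m$ blocks of $h$ coordinates, define
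$$\Psi(y):=\prod_{j=1}^m\Big(\prod_{i=1}^h\phi_i(y_{ji})-I(\Phi)\Big).$$
The left side of (3.2) is the mean of $\Psi\big((\alpha(u_{ji}))_{j,i}\big)$, where $U_1,\dots,U_m$ are independent copies of $U$.

*Step 1: Only short relations matter.* A saturated sublattice $\mathcal R\subset\mathbb Z^{mh}$ annihilates a subtorus $\mathbb T_{\mathcal R}\subset\mathbb T^{mh}$. The mean of $\Psi$ over $\mathbb T_{\mathcal R}$ is the sum of its Fourier coefficients over $\mathcal R\otimes L_0^*$. For fixed $U_1,\dots,U_m$, the point $(\alpha(u_{ji}))$ is uniform on $\mathbb T_{\mathcal R'}$, where $\mathcal R'$ is the lattice of all linear relations among the $u_{ji}$.

Let $\mathcal R$ be the saturation of the span of the relations with coefficients of size at most $g^3$. If $\xi\in\mathcal R'\otimes L_0^*$ does not lie in $\mathcal R\otimes L_0^*$, then some $|\xi_{ji}\cdot b_l|$ exceeds $g^3$, so $|\xi|\ge g^2$. The Fourier coefficients of $\phi_i$ are bounded by $g^{O(d)}e^{-\varepsilon|\xi|^2}$, and $L_0^*$ has at most $(2Rt+1)^n$ vectors of length at most $t$. Replacing $\mathcal R'$ by $\mathcal R$ thus changes the mean by at most $e^{-g^3}$.

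If some block does not occur in $\mathcal R$, then the mean of $\Psi$ over $\mathbb T_{\mathcal R}$ is zero. So we need only consider those $\mathcal R$ in which all blocks occur.

*Step 2: The probability of rank $\rho$.* There are $g^{O(h\rho)}$ systems of $\rho$ independent short relations. Bring such a system into echelon form, with the last nonzero entries as pivots. This can be done with integral entries that are minors of the system, and hence of size $g^{O(h)}$. Reveal $U_1,\dots,U_m$ in turn, and apply Lemma 3.4 to the relations whose pivots lie in the current block. We find that
$$\Pr(\operatorname{rank}\mathcal R=\rho)\le(e^{o(g)}/D)^\rho .\tag{3.3}$$

*Step 3: The mean over $\mathbb T_{\mathcal R}$.* Define $f_1$ like $f$, but with $\varepsilon(1+\frac1g)$ in the Gaussian. Then $|\Phi_i|f\le g^{O(d)}f_1$. With $\phi(y):=D\sum_{x\in y}f_1(x)$, it follows that
$$|\Psi(y)|\le e^{o(g)}\sum_{J\subset\{1,\dots,m\}}\ \prod_{j\in J}\prod_i\phi(y_{ji}).$$
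Let $\Delta_J$ be the mean over $\mathbb T_{\mathcal R}$ of the product indexed by $J$. By (3.1), a ball of radius $R$ in $W$ contains at most $\exp(\pi R^2/\log g+g^{3/4})=e^{o(g)}$ points of $L_0$. Its volume is $e^{\varepsilon g+o(g)}$. Hence $1\le\sup\phi\le De^{-\varepsilon g+o(g)}$.

Let $\mathcal R_J\subset\mathcal R$ consist of the relations supported on the blocks in $J$. Let $\rho_J$ be its rank, and let the rows of $A$ be a basis. Comparing Fourier series, $\Delta_J$ is the density at $0$ of $Ay\in\mathbb T^{\rho_J}$, where the $y_{ji}$ are independent with density $\phi$. Condition on all variables except $\rho_J$ of them that belong to a nonzero minor of $A$. A surjective homomorphism of tori does not increase the supremum of a density, so
$$\Delta_J\le(\sup\phi)^{\rho_J}\le\big(De^{-\varepsilon g+o(g)}\big)^{\rho}.$$
By (3.3), the ranks $\rho>\rho_0:=\lceil4K/\varepsilon\rceil$ therefore contribute at most $e^{-2Kg+o(g)}$ to (3.2).

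For $\rho\le\rho_0$, it remains to show that $\Delta_J\le D^\rho e^{-2Kg}$. If $J$ omits a block, then $\rho_J<\rho$, and $\Delta_J\le D^{\rho-1}$ suffices by (3.1). Let $J$ contain all blocks. Let $\gamma_1,\dots,\gamma_\rho$ be the squared Gram–Schmidt lengths of a basis of $\mathcal R$ as in (L3). Then
$$\Delta_J\le\sum_{\xi\in\mathcal R\otimes L_0^*}e^{-\pi\varepsilon|\xi|^2}\le\prod_{i=1}^\rho\vartheta(\varepsilon\gamma_i),\qquad\text{where }\vartheta(t):=\sum_{\xi\in L_0^*}e^{-\pi t|\xi|^2}.$$
The function $\vartheta$ decreases. By Poisson summation and (3.1), $\vartheta(t)\le Dt^{-n/2}e^{o(g)}$ for $t\le\log g$.

Every $\gamma_i$ is at least $(\frac34)^{\rho_0}$. The basis matrix has at least $m$ nonzero columns, and each of them occurs in a nonzero maximal minor. By Cauchy–Binet, $\prod_i\gamma_i\ge m/\rho$. For $m\ge\rho_0$, some $\gamma_i$ is thus at least $(m/\rho_0)^{1/\rho_0}$. Choosing $m$ large in terms of $\varepsilon$ gives $\Delta_J\le D^\rho e^{-2Kg}$, and (3.2) follows. ∎

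*Proof of Proposition 3.1.* Assume (3.1) and the conclusion of Lemma 3.5. We claim that, for every $Q$, the tuple $b_1,\dots,b_n$ is completed to a basis of $L$ by $h$ vectors with $Q[b]\le1+10\varepsilon$.

Let $x\in W$ have density $f$, and put $t:=Q[x]/(1+6\varepsilon)$. Since $\mathbb E\,Q[x]\le e^{2\varepsilon}g/(n+2)+e\varepsilon$, we have $\mathbb E\,t\le1$. The coordinates of $x$ are uniformly subgaussian. Diagonalizing $Q$ on $W$, we get $\mathbb E\,t^j\le(Cj)^j$ for all $j\ge1$, with an absolute constant $C\ge1$. Let $\mathrm{Ch}_d$ be the Chebyshev polynomial of degree $d$, and set
$$M:=8Cd,\qquad P_1(t):=\mathrm{Ch}_d\Big(1+\frac{2(1+2\varepsilon-t)}M\Big)^2,\qquad P_2(t):=1+\Big(\frac{4t}M\Big)^{2d}.$$
Then $\mathbb E\,P_2\le2$, and $P_1(t)\le P_2(t)$ for $t\ge1+2\varepsilon$. The event $t\le1+\varepsilon$ has probability at least $\varepsilon/2$. On it, $P_1(t)\ge\frac14(1+2\sqrt{\varepsilon/M})^{2d}$, which grows faster than any power of $g$. So $\mathbb E\,P_1\ge4h$. With $t_i:=Q[x_i]/(1+6\varepsilon)$, the polynomial
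$$\Phi:=\prod_iP_1(t_i)-\sum_iP_2(t_i)\prod_{j\ne i}P_1(t_j)$$
therefore satisfies $I(\Phi)\ge1$. It is positive only where all $t_i<1+2\varepsilon$. It has degree at most $4d$ in each $x_i$, and the absolute values of its coefficients sum to $g^{O(dh)}$.

Lemma 3.5 now gives $Z(\Phi)>0$. Hence there are a basis $U$ of $L_1$ and points $x_i\in\alpha(u_i)$ with all $t_i<1+2\varepsilon$. As $|u_i|\le1/g$, the vectors $x_i+u_i$ form the required completion.

By (L1) and Lemmas 3.3 and 3.5, the expected number of primitive tuples in $S^n$ for which the claim fails is $O((\varepsilon/32)^gV^n)$. With probability $1-o(1)$, there are fewer than $(\varepsilon/16)^gV^n$ of them. For every $Q$, one of the tuples of Lemma 3.2 can then be completed. ∎

## 4 | Mean vanishing orders of Siegel modular forms

In this section, $F\not\equiv0\pmod{\mathfrak p}$ has weight $k$. We first relate $a(F)$ to diagonal entries.

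**Lemma 4.1.** *Let $0<\varepsilon<1$, and let $g$ be large in terms of $\varepsilon$. Then $a(F)$ is finite, and some $T\in\operatorname{supp}F$ satisfies*
$$\max_it_{ii}\le(1+\varepsilon)\frac{a(F)}{2\pi e}.$$
*Moreover, $\|\psi_F\|_{L^2(\mathcal X)}\le2g^6a(F)$.*

*Proof.* Let $\nu(Y):=\min_{U\in\Gamma}\operatorname{tr}Y[U]$. If $Y$ is a Gram matrix of a lattice $L$, then $\nu(Y)\le g^5/\lambda(L^*)^2$ by (L3). By (L1), $\Pr(\lambda(L^*)\le t)\le\kappa_gt^g$, so $\|\nu\|_2\le2g^5$. We have $\psi_F\le\operatorname{tr}(T)\,\nu$ for every $T\in\operatorname{supp}F$. This shows that $a(F)$ is finite, and it reduces the last assertion to the displayed one.

By Markov's inequality, $\psi_F\le(1+\frac\varepsilon3)a(F)$ on a set of measure at least $\varepsilon/4$. This set contains a point $Y=({}^tBB)^{-1}$ such that $B\mathbb Z^g$ has the property of Proposition 3.1 with $\varepsilon/3$. Choose $T\in\operatorname{supp}F$ with $\langle T,Y\rangle=\psi_F(Y)$, and write $T=Q[B]$. Then $\operatorname{tr}Q=\psi_F(Y)$. If $BU$ is the basis provided for $Q$, then $T[U]\in\operatorname{supp}F$ has the required diagonal. ∎

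Call a quantity *negligible* if it is at most $e^{-c\sqrt g}$ for large $g$, with an absolute $c>0$. The letter $\eta$ denotes a positive negligible quantity, which we enlarge finitely many times. For numbers or symmetric matrices, $S\approx S'$ means $(1-\eta)S'\le S\le(1+\eta)S'$. A statement holds for *nearly all* $Y\in\mathcal X$ if it fails only on a set of negligible measure.

Next we make the vanishing order nearly constant on $\mathcal X$. The tool is a multiplicative Hecke operator, as used in the theory of Borcherds products.

**Lemma 4.2.** *Let $g$ be large and $a(F)>0$. There are an integer $M\ge1$, a form $G\not\equiv0\pmod{\mathfrak p}$ of weight $Mk$ over a larger number field, and a number $\beta=(1+o(1))Ma(F)/g$ such that $\psi_G(Y)\approx g\beta$ for nearly all $Y\in\mathcal X$.*

*Proof.* Choose a prime $\ell\ne p$ between $e^{\sqrt g}$ and $4e^{\sqrt g}$. Let $T_\ell$ be the operator on $L^2(\mathcal X)$ that averages over the superlattices of index $\ell$, rescaled to covolume one. On functions of mean zero,
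$$\|T_\ell\|\le2\ell^{-1/2}.\tag{4.1}$$
This is a standard estimate (see [COU]). We recall the argument, since we need the constant to be independent of $g$.

Functions $f,f'$ of mean zero give $\mathrm{GL}_g(\mathbb Z_\ell)$-fixed vectors in a unitary representation of $\mathrm{GL}_g(\mathbb Q_\ell)$, and $(T_\ell f,f')$ is their matrix coefficient at $\operatorname{diag}(\ell,1,\dots,1)^{\pm1}$. Restrict the representation to $\mathrm{GL}_2(\mathbb Q_\ell)\ltimes\mathbb Q_\ell^2$. By strong approximation and Mautner's lemma, $f$ and $f'$ are orthogonal to the $\mathbb Q_\ell^2$-fixed vectors. Their spectral measures thus live on $\mathbb Q_\ell^2\setminus\{0\}$ and are invariant under $\mathrm{GL}_2(\mathbb Z_\ell)$. Each of the sectors $|x|<|y|$ and $|x|>|y|$ carries the fraction $1/(\ell+1)$ of the mass. The diagonal element maps the complement of one sector onto the other, so Cauchy–Schwarz gives (4.1).

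Consider the self-dual lattices in the symplectic space $\mathbb Q^{2g}$ that meet $\mathbb Z^{2g}$ in a sublattice of index $\ell$. Such a sublattice is the orthogonal complement modulo $\ell$ of a line $v\subset\mathbb F_\ell^{2g}$, and each line arises from $\ell$ self-dual lattices. Let $M$ be the number of these lattices. Write each of them as $\mathbb Z^{2g}\gamma$ with
$$\gamma=\begin{pmatrix}A&B\\0&{}^tA^{-1}\end{pmatrix}\in\mathrm{Sp}_g(\mathbb Z[1/\ell]),\qquad\text{and put}\quad G:=\prod_\gamma F|_k\gamma .$$
The group $\mathrm{Sp}_g(\mathbb Z)$ permutes the factors, so $G$ is a modular form of weight $Mk$. We have $(F|_k\gamma)(Z)=\det(A)^kF(AZ\,{}^tA+B\,{}^tA)$. Its coefficients are those of $F$, multiplied by powers of $\ell$ and roots of unity. Hence $G\not\equiv0$, and
$$\psi_G(Y)=\sum_\gamma\psi_F(AY\,{}^tA).$$

The lattice $\mathbb Z^g\,{}^tA^{-1}$ is the intersection of $\mathbb Z^{2g}\gamma$ with the Lagrangian $0\oplus\mathbb Q^g$. If $v\not\subset0\oplus\mathbb F_\ell^g$, then it has index $\ell$ in $\mathbb Z^g$, and all such sublattices occur equally often. The average of these terms is $\ell^{-2/g}T_\ell\psi_F$.

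The remaining terms make up the fraction $1/(\ell^g+1)$ of all terms. They have $|\det A|\in\{1,\ell\}$, so their average has mean at most $\ell^{2/g}a(F)$ on $\mathcal X$. By (4.1) and Lemma 4.1,
$$\big\|M^{-1}\psi_G-\ell^{-2/g}a(F)\big\|_{L^1(\mathcal X)}=O\big(g^6\ell^{-1/2}a(F)\big).$$
Since $\ell^{-2/g}\to1$, Markov's inequality proves the lemma with $\beta:=\ell^{-2/g}Ma(F)/g$. ∎

Concavity lets us pass from values to gradients.

**Lemma 4.3.** *Let $f:\mathcal P\to\mathbb R$ be concave, homogeneous of degree one, and $\Gamma$-invariant. Suppose that $f(Y)\approx1$ for nearly all $Y\in\mathcal X$. Then, for nearly all $Y\in\mathcal X$, every supergradient $S$ of $f$ at $Y$ satisfies $gS\approx Y^{-1}$.*

*Proof.* Write $Y={}^tBB$, with $B$ Haar distributed in $\mathrm{SL}_g(\mathbb R)/\mathrm{SL}_g(\mathbb Z)$. Let $E$ run through an orthonormal basis of the symmetric matrices, and put $Y_\pm:=(I_g\pm\sqrt\eta\,E)[B]$. After rescaling, each $Y_\pm$ has distribution $\mu$. Outside a set of measure $(2N+1)\eta$, we therefore have $f(Y)=1+O(\eta)$ and
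$$f(Y_\pm)=\det(I_g\pm\sqrt\eta\,E)^{1/g}+O(\eta)=1\pm\sqrt\eta\,\operatorname{tr}(E)/g+O(\eta)$$
for all $E$. The inequalities $f(Y_\pm)\le f(Y)\pm\sqrt\eta\,\langle BS\,{}^tB,E\rangle$ now give $\langle BS\,{}^tB-I_g/g,E\rangle=O(\sqrt\eta)$ for all $E$. This is the claim, with a larger $\eta$. ∎

**Theorem 4.4.** *We have $a(F)\le(1+o(1))\,g\,\delta_g\,k$.*

*Proof.* We may assume that $a(F)>0$. Take $G$, $M$, and $\beta$ from Lemma 4.2. We show that most rays of $\mathcal P$ meet a small facet of $G$. Here we measure $\Gamma$-stable sets of rays by $\mu$.

*Step 1: The dual function.* For $T\in\mathcal P$, define
$$\varphi(T):=\beta\inf_{Y\in\mathcal P}\frac{\langle T,Y\rangle}{\psi_G(Y)} .$$
This function is positive, concave, homogeneous of degree one, and $\Gamma$-invariant. Apply Lemma 4.3 to $\psi_G/(g\beta)$, and recall that inversion preserves $\mu$. For nearly all $T\in\mathcal X$, we obtain $\psi_G(T^{-1})\approx g\beta$, and $\psi_G(Y)\le(1+\eta)\beta\langle T,Y\rangle$ for all $Y\in\mathcal P$. These two estimates imply $\varphi(T)\approx1$.

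Call the ray through $T$, where $\det T=1$, *good* if $\varphi(T)\approx1$ and every supergradient $Y$ of $\varphi$ at $T$ satisfies $gY\approx T^{-1}$. Call it *bad* otherwise. By Lemma 4.3, applied to $\varphi$, the bad rays have negligible measure.

*Step 2: Good rays meet facets.* Let $Y$ be a supergradient of $\varphi$ at a point $T$ of a good ray. Then $Y\in\mathcal P$, and $\varphi\le\langle\cdot,Y\rangle$ with equality at $T$. For $T'\in\operatorname{supp}G$ and $t>0$ we have $\varphi(T'+tI_g)\ge\beta$, and so $\psi_G(Y)\ge\beta$.

The point $\hat T:=\beta T/\varphi(T)$ satisfies $\langle\hat T,\cdot\rangle\ge\psi_G$ and $\langle\hat T,Y\rangle=\beta$. Hence it lies in the face $\sigma_G(Y)$. There are only countably many faces, so the good rays that meet no facet form a null set.

*Step 3: Large facets are rare.* Let $\sigma=\sigma_G(Y_\sigma)$ be a facet that meets a good ray, normalized by $\psi_G(Y_\sigma)=\beta$. Put $C_\sigma:=\beta(gY_\sigma)^{-1}$, and let $\|S\|_\sigma$ be the operator norm of $C_\sigma^{-1/2}SC_\sigma^{-1/2}$.

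On $\sigma\cap\mathcal P$, the function $\varphi$ equals $\beta$ and has the supergradient $Y_\sigma$. So if a good ray meets $\sigma$ in $\hat T$, then $\hat T\approx C_\sigma$ and $\det(\hat T)^{1/g}\approx\beta$. We now fix $\eta$ so that, for all such $\sigma$ and $\hat T$,
$$\|\hat T-C_\sigma\|_\sigma\le\eta,\qquad|\det(\hat T)^{1/g}-\beta|\le\eta\beta .\tag{4.2}$$

Call $\sigma$ *large* if it is not contained in the ball of radius $4N\eta$ about $C_\sigma$. By convexity, it then contains a point $T_1$ at distance exactly $4N\eta$ from $C_\sigma$. The map
$$\hat T\longmapsto\hat T+\tfrac1N(T_1-\hat T)$$
sends $\sigma$ into itself and multiplies its volume element by $(1-\frac1N)^{N-1}\ge1/e$. It sends points on good rays to points whose distance from $C_\sigma$ lies between $3\eta$ and $5\eta$. By (4.2), these lie on bad rays.

The invariant measure on the rays through $\sigma$ has density proportional to $\det^{-N/g}$. This is constant up to a factor $1+O(N\eta)$ on the ball of radius $5\eta$. The good rays through a large facet thus have at most three times the measure of the bad rays through it. Both sets are preserved by the stabilizer of $\sigma$. Summing over the $\Gamma$-orbits of large facets, we find that the good rays through large facets have negligible measure.

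*Step 4: Comparison of volumes.* By Proposition 3.1 with $Q=I_g$, all $T\in\mathcal X$ outside a set of measure $o(1)$ have a representative with diagonal entries at most $g$. Suppose that the ray through such a representative is good and meets a facet $\sigma$ that is not large. The diagonal entries of $C_\sigma$ are then at most $2g\beta$, so each matrix entry varies by at most $16Ng\eta\beta$ on $\sigma$. That is, $\sigma$ is $r$-small for
$$r:=32N^2g\eta\beta .$$

By Steps 1–3, these rays have measure $1-o(1)$. By (4.2), the pyramids of the $r$-small facets contain all points on them with $\det^{1/g}\le(1-\eta)\beta$. Proposition 2.2 yields
$$(1-o(1))\,w_g\,\beta^N\le v_g\,(Mk+4r)^N .$$
Since $\delta_gr=o(\beta)$, we obtain $\beta\le(1+o(1))\delta_gMk$. The theorem follows from $\beta=(1+o(1))Ma(F)/g$. ∎

## 5 | Sturm bounds for Siegel modular forms

It remains to combine the results of Section 4 and to count dimensions, in the manner of Tai [Ta].

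*Proof of Theorem I.* (a) Suppose that $F\not\equiv0\pmod p$. By Lemma 4.1, Theorem 4.4, and (1.1), some $T$ with $c(T)\not\equiv0\pmod p$ satisfies
$$\max_it_{ii}\le\Big(1+\frac\varepsilon2\Big)\frac{a(F)}{2\pi e}\le\Big(1+\frac\varepsilon2+o(1)\Big)\frac{g\,\delta_g}{2\pi e}\,k\le(1+\varepsilon)\,c_0\,g^{3/2}k,$$
provided that $g$ is large in terms of $\varepsilon$ alone. This contradicts the hypothesis.

(b) Put $x:=(1-\varepsilon)c_0g^{3/2}$. By (1.1), $w_g'x^N<v_g$ for large $g$. Fix such a $g$, and let $k\to\infty$ through even integers. The number of positive semi-definite $T\in\Lambda$ with $\max_it_{ii}\le xk$ is asymptotic to $w_g'(xk)^N$, while $\dim M_k\sim v_gk^N$. For large $k$, all these coefficients therefore vanish for some nonzero form with integral coefficients. After division by the greatest common divisor of its coefficients, this form is nonzero modulo every prime. ∎

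Finally, we deduce Corollary II by the argument of [RW].

*Proof of Corollary II.* The coefficients of $F$ have bounded denominators, by §1.1. Let $l$ be their least common denominator, and suppose that a prime $p$ divides $l$. Then $lF$ satisfies the hypothesis of Theorem I(a), so all its coefficients are divisible by $p$. Thus $l/p$ is a common denominator too, which is impossible. Hence $l=1$. ∎
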